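# A SHORT PROOF OF THE UNIFORM MARKOV RENEWAL THEOREM

Claude

*Autonomous unpublished manuscript*

Consider a family of Markov random walks on a general state space, with uniformly ergodic driving chains and positive drifts. We give a short, self-contained proof of the renewal theorem of Fuh (2004) for such a family, with both the polynomial and the exponential rates of convergence. The exponential rate comes from one shift of a Laplace inversion contour. The polynomial rates come from the same contour formula, by truncating the increments at dyadic levels. The theorem is false as originally printed: its constant term and some of its hypotheses have to be corrected. We prove the corrected statement and give examples that show why the changes are needed.

**1. Introduction.** Consider a Markov chain $\{X_n,n\ge0\}$ on a measurable space $(\mathcal X,\mathcal A)$ with invariant probability $\pi$. Attach real increments $\xi_1,\xi_2,\ldots$ such that, given the past, the law of $(X_n,\xi_n)$ is a fixed kernel evaluated at $X_{n-1}$. With $S_0=0$ and $S_n=\xi_1+\cdots+\xi_n$, the process $\{(X_n,S_n),n\ge0\}$ is a *Markov random walk*. We write $P_\nu$ and $E_\nu$ when $X_0$ has law $\nu$. Our subject is the behavior, as $s\to\infty$, of the renewal function

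$$U(s)=\sum_{n=0}^\infty P_\nu\{S_n\le s,\ X_n\in A\},\qquad A\in\mathcal A. \tag{1.1}$$

For independent and identically distributed (i.i.d.) increments, rates of convergence under Cramér's condition are due to Stone (1965a, b) and Carlsson (1983). Blanchet and Glynn (2007) obtained estimates that are uniform over a family of laws and allow the drift to tend to zero. In the Markov case, the renewal theorem without a rate can be found in Kesten (1974) and Alsmeyer (1994). Fuh and Lai (2001) obtained polynomial rates for a single walk. Theorem 1 of Fuh (2004) adds an exponential rate and uniformity over a family.

Two recent papers simplify the exponential case in narrower settings. Kolesko, Meiners and Tomic (2025) use elementary Laplace inversion for finitely many states and nonnegative increments. Chan, Heydenreich and Jansen (2026) reduce a single spread-out walk to Stone's theorem by regeneration.

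Fuh's proof uses Wald's equation, an overshoot bound, a block decomposition of characteristic functions, perturbation of spectral projections and Fourier inversion of distributions. For the polynomial rates it refers to the argument of Fuh and Lai (2001). The proof below uses Neumann series, ordinary Fourier inversion and the residue theorem, and it quotes no renewal theorem. It rests on two devices.

First, we smooth the $n$th term of (1.1) over a window of width $K^{-n}$. The resulting upper and lower bounds have exactly the same linear asymptote, so there is no smoothing parameter to optimize. Second, we compare the walks truncated at levels $L$ and $L/2$ along the line $\operatorname{Re}z=1/L$, and sum over dyadic $L$. This treats all real moment orders $r\ge2$ together, without high derivatives of a transform.

We are not aware of an earlier use of these two devices in renewal theory. The other ingredients are classical. The contour shift goes back to Stone (1965b), and the operators $\mathbf P_z$ to Nagaev (1957). Exponential tilting of truncated variables is the method of Fuk and Nagaev (1971). Lemma 1 combines a standard inequality for characteristic functions with a two-norm argument of Doeblin–Fortet type, and Lemma 2 uses the Sherman–Morrison formula.

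Section 2 states the theorem and compares it with the printed version. Section 3 contains the counterexamples, and Section 4, which does not depend on them, contains the proof.

**2. Main result.** Let $\mathcal N$ be a Banach space of complex measurable functions on $\mathcal X$ that contains the constants. Functions at distance zero are identified. We assume that the norm is *monotone*: if $g\in\mathcal N$, $f$ is measurable and $|f|\le|g|$, then $f\in\mathcal N$ and $\|f\|\le\|g\|$. The supremum, $L_p$ and weighted variation norms are monotone. For a function $u$ on $\mathbf R$, define

$$\mathbf P[u(\xi)]g(x)=E_x\{u(\xi_1)g(X_1)\},\qquad \mathbf P=\mathbf P[1],\qquad \Pi g=(\pi g)1,$$

where $\pi g=\int g\,d\pi$.

We consider a family of walks indexed by $\alpha\in\Gamma$. The kernel, $\pi$, $\nu$ and $\mathcal N$ may all depend on $\alpha$, which is suppressed in the notation. The following conditions involve constants $M\ge1$, $0<\rho<1$, $r\ge2$ and an integer $m\ge1$, all common to the family.

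H1. $\|1\|\le M$, $\ \pi|g|+\nu|g|\le M\|g\|$ for $g\in\mathcal N$, and $\|\mathbf P^n-\Pi\|\le M\rho^n$ for $n\ge0$.

H2. $\|\mathbf P[|\xi|^r]\|\le M$.

H3. $E_\pi|\varphi_\theta|\le1-1/M$ for $|\theta|\ge M$, where $\varphi_\theta=E_\pi\{e^{i\theta S_m}\mid X_0,X_m\}$.

H4. $\|\mathbf P[e^{|\xi|/M}]\|\le M$.

Put $\mu=E_\pi\xi_1$, $\mu_2=E_\pi\xi_1^2$ and $\sigma^2=\operatorname{Var}_\pi\xi_1+2\sum_{n\ge2}\operatorname{Cov}_\pi(\xi_1,\xi_n)$. When $\mu>0$, define

$$\begin{aligned}
c={}&\frac{\sigma^2+\mu^2}{2\mu^2}\,\pi(A)+\sum_{n\ge0}\big(P_\nu\{X_n\in A\}-\pi(A)\big)\\
&-\frac{\pi(A)}{\mu}\sum_{n\ge1}(E_\nu\xi_n-\mu)-\frac1\mu\sum_{n\ge1}\operatorname{Cov}_\pi\big(\xi_1,1_A(X_n)\big).
\end{aligned}\tag{2.1}$$

Under H1 and H2 all these series converge geometrically. Below, "uniformly" means uniformly in $\alpha\in\Gamma$ and $A\in\mathcal A$.

THEOREM 1. *Assume* H1–H3, *and suppose that $\mu>0$ for every $\alpha$. Fix $h>0$.*

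(i) *For every $\alpha$, as $s\to\infty$,*

$$\sum_{n=0}^\infty P_\nu\{s\le S_n\le s+h,\ X_n\in A\}=\frac h\mu\,\pi(A)+o(s^{-(r-1)}), \tag{2.2}$$

$$U(s)=\frac s\mu\,\pi(A)+c+o(s^{-(r-2)}). \tag{2.3}$$

*If $\inf_\alpha\mu>0$, both expansions hold uniformly with $O$ in place of $o$. If, in addition, $|\xi_1|^r$ is uniformly integrable under the laws $P_\pi$, they hold uniformly as written.*

(ii) *If* H4 *holds, there is $r_1>0$ such that, uniformly,*

$$U(s)=\frac s\mu\,\pi(A)+c+O(e^{-r_1s}). \tag{2.4}$$

*No lower bound on $\mu$ is needed in* (ii).

REMARK 1. For a single walk and a monotone norm, our conditions follow from those used by Fuh (2004).

- The geometric bound in H1 is his (2.2). As his Remark 1 records, it is equivalent to his definition of uniform ergodicity under his standing assumptions [Kartashov (1996), Theorem 2.2].
- Continuity of $\nu$ on $\mathcal N$ is the form in which his proof uses K4.
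- H2 and H4 follow from K3 and K6.
- H3 follows from his conditional Cramér condition (2.4) by Fatou's lemma.

We make no further use of his minorization K1, and no use of his nonlattice condition (2.3), his strong mixing condition or the bound on $\sup_xE_x\xi_1^2$.

REMARK 2. The printed theorem needs three kinds of correction.

(a) Its constant term is $\mu_2\pi(A)/(2\mu^2)$. This equals (2.1) for i.i.d. increments and $A=\mathcal X$, but it is wrong in general (Section 3.1).

(b) It allows any norm. It fails for the bounded Lipschitz norm, whatever the constant term. It also fails if K4 is not understood to include continuity of $\nu$ (Section 3.2).

(c) Its hypotheses do not imply uniformity (Section 3.3). The ergodicity and Cramér bounds must have constants common to the family. The polynomial rates also need $\inf_\alpha\mu>0$ and, for a uniform $o$, uniform integrability. Fuh's Lemma 3 asserts the lower bound on $\mu$, but its proof covers only nonnegative increments.

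**3. Examples.** Throughout this section, exponential variables have mean 1.

3.1. *The constant term.* Let $X_0=0$, let $X_1,X_2,\ldots$ be fair coin tosses, and let the $\xi_n$ be i.i.d. exponential and independent of the chain. For $A=\{0\}$ we have $U(s)=1+s/2$ for $s\ge0$, in agreement with (2.1). The printed formula gives $(s+1)/2$.

3.2. *The norm and the initial law.* Let $\mathcal X=\{0\}\cup\{2^{-k}:k\ge1\}$, with $0$ absorbing. From $2^{-k}$ the chain moves to $2^{-k-1}$ with probability $k/(k+1)$, and to $0$ otherwise. If $g$ is 1-Lipschitz, then $|\mathbf P^ng(x)-g(0)|\le2^{-n}x$. Distinct states satisfy $|x-y|\ge\max(x,y)/2$, so $\|\mathbf P^n-\Pi\|\le5\cdot2^{-n}$ in the bounded Lipschitz norm. With independent exponential increments, all hypotheses of the printed theorem hold.

Take $X_0=1/2$ and $A=\mathcal X\setminus\{0\}$. Then $\pi(A)=0$ and $P\{X_n\in A\}=1/(n+1)$. For $s>0$ and $N_s$ Poisson with mean $s$,

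$$U'(s)=E(N_s+2)^{-1}\ge(s+2)^{-1}.$$

So (2.2)–(2.4) all fail. Requiring $1_A\in\mathcal N$ does not help. Reversing the sign of the increments made from nonzero states preserves K1–K4 and gives $U(s)=\infty$ for $A=\mathcal X$.

For the initial law, let a chain on $\{0,1,\ldots\}$ descend by unit steps, with zero increments, until it is absorbed at $0$. From then on the increments are exponential. Use the weighted norm with weight $2^x$. The literal K4 holds for every $\nu$, but $U(s)=\infty$ for $A=\mathcal X$ if $E_\nu X_0=\infty$.

3.3. *Uniformity.* A two-state chain that switches with probability $\alpha\downarrow0$ shows that the constants in H1 must be common to the family.

For H3, let $X_0=0$, and let $X_1,X_2,\ldots$ be i.i.d., equal to $0$ with probability $1/2$ and uniform on $[0,1/4]$ otherwise. Put $\xi_n=1+\alpha\zeta_n+X_n-X_{n-1}$, with independent standard normal $\zeta_n$ and $0<\alpha\le1$. Both printed nonlattice conditions hold, because the conditional one takes $\limsup_\theta$ before $\sup_\alpha$. Yet for each integer $k$, the renewal measure of $[k+\frac12,k+\frac34]$ tends to $0$ as $\alpha\to0$.

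Finally, take i.i.d. increments equal to $2s$ with probability $p$, and to $e_1-(1-u)e_2$ otherwise. Here $e_1,e_2$ are independent exponentials and $0<u\le1$. Then $\mu=(1-p)u+2ps$. Paths with no jump of size $2s$ contribute a measure with transform $1+(1-p)/(p-uz-(1-u)z^2)$. Its density at $t>0$ is

$$(1-p)D^{-1}e^{-2pt/(u+D)},\qquad D=\{u^2+4(1-u)p\}^{1/2}.$$

If $us\to\infty$ and $ps/u\to0$, this density exceeds $1/\mu$ by at least $(\frac12+o(1))ps/u^2$ throughout $[s,3s/2]$.

- With $u=1$ and $p=s^{-r}$, the $r$th moments are bounded and $\inf\mu>0$, but neither $o$ in (2.2) and (2.3) is uniform.
- With $u=s^{-3/4}$ and $p=s^{-r-1}$, the $r$th powers are uniformly integrable, but even the uniform $O$ bounds fail.

**4. Proof of Theorem 1.** Write $f=1_A$, $\theta=\operatorname{Im}z$, $\mathbf D=\mathbf P[\xi]$ and $\ell(s)=s\pi(A)/\mu+c$. Unless stated otherwise, constants $C$ and $O$ terms depend only on the constants in the hypotheses in force.

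Operator bounds come from monotonicity of the norm: if $|\mathbf Tg|\le\mathbf T'|g|$ for all $g$, then $\|\mathbf T\|\le\|\mathbf T'\|$. For example, H2 gives

$$\|\mathbf P[|\xi|^j1\{|\xi|>L\}]\|\le ML^{j-r},\qquad 0\le j\le r.$$

In the three lemmas we assume H1, H3 and, for some $0<a\le1$,

$$\|\mathbf P[\xi^2e^{2a|\xi|}]\|\le M. \tag{4.1}$$

The operator $\mathbf P_z=\mathbf P[e^{z\xi}]$ is then analytic for $|\operatorname{Re}z|<2a$, and $E_\nu\{e^{zS_n}g(X_n)\}=\nu\mathbf P_z^ng$. There is a constant $K\ge2$, depending only on $M$, such that $\|\mathbf P_z\|\le K/2$ for these $z$. On the strip $\Sigma=\{|\operatorname{Re}z|\le a\}$, Taylor's formula gives

$$\|\mathbf P_z-\mathbf P_{i\theta}\|\le Ca,\qquad \mathbf P_z=\mathbf P+z\mathbf D+O(|z|^2). \tag{4.2}$$

LEMMA 1. *For each $0<\delta\le1$ there are $a_1>0$, $q<1$ and $C$, independent of $\mu$ and $a$, with the following property. If $a\le a_1$, then $\|\mathbf P_z^n\|\le Cq^n$ for $n\ge0$, $z\in\Sigma$ and $|\theta|\ge\delta$.*

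PROOF. Let $k=\lceil M/\delta\rceil$. Applying $1-\cos kt\le k^2(1-\cos t)$ to the symmetrized conditional law of $S_m$ gives

$$1-|\varphi_{k\theta}|\le1-|\varphi_{k\theta}|^2\le k^2(1-|\varphi_\theta|^2)\le2k^2(1-|\varphi_\theta|).$$

By H3, therefore, $E_\pi|\varphi_\theta|\le\gamma:=1-1/(2Mk^2)$ for $|\theta|\ge\delta$.

Put $\mathbf T=\mathbf P_{i\theta}$. Since $|\mathbf T^ng|\le\mathbf P^n|g|=\pi|g|+(\mathbf P^n-\Pi)|g|$, the powers of $\mathbf T$ are bounded by $C$, and

$$\|\mathbf T^ng\|\le M\pi|g|+M\rho^n\|g\|,$$

$$\pi|\mathbf T^{m+n}g|\le E_\pi\{|\varphi_\theta|\,|\mathbf T^ng(X_m)|\}\le\gamma\,\pi|g|+M^2\rho^n\|g\|.$$

Use the second inequality $j$ times and the first once. With $N=n+j(m+n)$, this gives

$$\|\mathbf T^N\|\le C\{\gamma^j+\rho^n/(1-\gamma)\}.$$

Fix $j$ and $n$ so that the right side is at most $1/4$. By (4.2), $\|\mathbf P_z^N\|\le1/2$ when $a$ is small enough. Take $q=2^{-1/N}$. $\square$

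LEMMA 2. *Suppose $\mu\ge\mu_*>0$. There is $0<\delta\le1$, independent of $a$, such that for $z\in\Sigma$ with $0<|z|\le2\delta$ the operator $I-\mathbf P_z$ is invertible and*

$$(I-\mathbf P_z)^{-1}=-\frac{\Pi}{\mu z}+O(1). \tag{4.3}$$

*If such a $z$ is real and negative, the spectral radius of $\mathbf P_z$ is less than* 1. *The Laurent series of $G(z):=\nu(I-\mathbf P_z)^{-1}f$ at $0$ begins with $-\pi(A)/(\mu z)+c$.*

PROOF. For $|w|\ge1$, the inverse of $wI-\mathbf P+\Pi$ is $Z_w=\sum_{n\ge0}w^{-n-1}(\mathbf P-\Pi)^n$. It satisfies $\|Z_w\|\le C$, $Z_w1=1/w$ and $\pi Z_w=\pi/w$. For small $z\in\Sigma$, (4.2) and the Neumann series give

$$R:=(wI-\mathbf P_z+\Pi)^{-1}=Z_w+zZ_w\mathbf DZ_w+O(|z|^2),$$

$$d:=1-\pi R1=1-w^{-1}-\mu zw^{-2}+O(|z|^2).$$

Since $\Pi R\Pi=(1-d)\Pi$, multiplication shows that

$$(wI-\mathbf P_z)^{-1}=R+d^{-1}R\,\Pi R\qquad\text{whenever }d\ne0. \tag{4.4}$$

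For $w=1$ we have $d=-\mu z+O(|z|^2)$ and $R\,\Pi R=\Pi+O(|z|)$, which proves (4.3).

Suppose that $z<0$ and $d=0$ for some $|w|\ge1$. Then $w^{-1}=1+O(|z|)$, and hence $w^{-1}=1+\mu|z|+O(z^2)$. For small $z$ this contradicts $|w^{-1}|\le1$. Thus the spectrum of $\mathbf P_z$ lies in the open unit disc.

Finally, let $w=1$ and $Z=Z_1$. Since $\|\mathbf P[|\xi|^3e^{a|\xi|}]\|\le M/a$, one more term of the Neumann series gives

$$d=-\mu z-\tfrac12vz^2+O(|z|^3/a),\qquad v=\mu_2+2\pi\mathbf DZ\mathbf D1, \tag{4.5}$$

with a constant that does not depend on $\mu_*$. By (4.4), $G=\nu Rf+(\nu R1)(\pi Rf)/d$. Its residue at $0$ is $-\pi(A)/\mu$, and its constant term is

$$\nu Zf+\frac{v\,\pi(A)}{2\mu^2}-\frac{\pi(A)\,\nu Z\mathbf D1+\pi\mathbf DZf}{\mu}. \tag{4.6}$$

Substituting $Z=\Pi+\sum_{n\ge0}(\mathbf P^n-\Pi)$ shows that $v=\sigma^2+3\mu^2$ and that (4.6) equals (2.1). This last calculation needs only H1 and H2. $\square$

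Now let $V$ be uniform on $(0,1)$ and independent of the walk, and define

$$U^\pm(s)=\sum_{n=0}^\infty P_\nu\{S_n\mp K^{-n}V\le s,\ X_n\in A\}.$$

Writing $U(s-)$ for (1.1) with $S_n<s$, we have

$$U^-(s)\le U(s-)\le U(s)\le U^+(s). \tag{4.7}$$

Put $\kappa(z)=Ee^{zV}=(e^z-1)/z$ and

$$B^\pm(z)=\sum_{n=0}^\infty\{\kappa(\mp K^{-n}z)-1\}\,\nu\mathbf P_z^nf,\qquad G^\pm=G+B^\pm. \tag{4.8}$$

For $|\operatorname{Re}z|\le2$ we have $|\kappa(z)-1|\le C|z|$ and $|\kappa(z)|\le C\min(1,|z|^{-1})$. The $n$th term of $B^\pm$ is thus $O(2^{-n}|z|)$. Hence $B^\pm$ is analytic near $\Sigma$, and $|B^\pm(z)|\le C|z|$.

In the setting of Lemma 1, choose $0<\beta\le1$ with $qK^\beta<1$. Since $|\kappa(\mp K^{-n}z)|\le CK^{n\beta}|z|^{-\beta}$,

$$G^\pm(z)=\sum_{n=0}^\infty\kappa(\mp K^{-n}z)\,\nu\mathbf P_z^nf=O(|z|^{-\beta}),\qquad z\in\Sigma,\ |\theta|\ge\delta. \tag{4.9}$$

LEMMA 3. *Suppose $\mu\ge\mu_*>0$. Take $\delta$ from Lemma* 2 *and the corresponding $a_1$ from Lemma* 1. *If $a\le\min(\delta,a_1)$, then for every real $s$,*

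$$U^\pm(s)-\ell(s)=-\frac1{2\pi}\int_{\operatorname{Re}z=a}e^{-zs}G^\pm(z)\,\frac{d\theta}z. \tag{4.10}$$

PROOF. Let $y$ and $\varepsilon\ne0$ be real. The function $F(t)=P\{y+\varepsilon V\le t\}$ is continuous, and $\int e^{zt}F(t)\,dt=-e^{zy}\kappa(\varepsilon z)/z$ for $\operatorname{Re}z<0$. This transform is integrable on vertical lines, so Fourier inversion gives

$$P\{y+\varepsilon V\le s\}=-\frac1{2\pi}\int_{\operatorname{Re}z=-a}e^{z(y-s)}\kappa(\varepsilon z)\,\frac{d\theta}z.$$

Set $y=S_n$ and $\varepsilon=\mp K^{-n}$, multiply by $f(X_n)$, take expectations and sum over $n$. The sum passes under the integral. For $|\theta|\ge\delta$ this follows from the bounds leading to (4.9). For $|\theta|\le\delta$ it follows from $\|\mathbf P_z^n\|\le\|\mathbf P_{-a}^n\|$, which is summable by Lemma 2. Hence

$$U^\pm(s)=-\frac1{2\pi}\int_{\operatorname{Re}z=-a}e^{-zs}G^\pm(z)\,\frac{d\theta}z.$$

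By Lemmas 1 and 2, the only pole of $e^{-zs}G^\pm(z)/z$ in $\Sigma$ is $0$. Because $B^\pm(0)=0$, the residue there is $\ell(s)$ for both signs. By (4.9) we may move the line to $\operatorname{Re}z=a$, and (4.10) follows. $\square$

PROOF OF THEOREM 1(ii). We first bound $v$ from below. Given $X_0,X_m,X_{2m},\ldots$, the successive blocks of $m$ increments are independent, and the law of each depends only on its two end states. Also $1-|\varphi_\theta|^2\le\theta^2\operatorname{Var}(S_m\mid X_0,X_m)$. Taking $\theta=M$ in H3, we get

$$v\ge\sigma^2=\lim_{k\to\infty}\frac{\operatorname{Var}_\pi S_{km}}{km}\ge\frac1mE_\pi\operatorname{Var}(S_m\mid X_0,X_m)\ge\frac1{mM^3}.$$

Condition H4 gives (4.1) with $a=1/(4M)$ and a larger constant on the right. For $\operatorname{Re}z\ge0$ we have $|\mu+vz/2|\ge v|z|/2$. So by (4.5) there is $\delta>0$, independent of $\alpha$, such that

$$|d|\ge|z|^2/C\qquad\text{for }z\in\Sigma,\ \operatorname{Re}z\ge0,\ |z|\le2\delta.$$

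Decrease $a$ so that $a\le\min(\delta,a_1)$, with $a_1$ from Lemma 1. By (4.4), (4.8) and (4.9), $G^\pm$ is analytic for $0<\operatorname{Re}z\le a$. On the line $\operatorname{Re}z=a$ it satisfies $|G^\pm(z)|\le C(1+|\theta|)^{-\beta}$ uniformly.

For each $\alpha$, Lemma 3 gives (4.10) on some line $\operatorname{Re}z=b$ with $0<b\le a$. By (4.9) we may move this line to $\operatorname{Re}z=a$. Hence $|U^\pm(s)-\ell(s)|\le Ce^{-as}$ uniformly, and (4.7) yields (2.4). $\square$

PROOF OF THEOREM 1(i). A single walk is a family that satisfies both additional assumptions. It therefore suffices to prove the uniform statements, and we assume $\mu\ge\mu_*>0$.

Replace each $\xi_n$ by $\xi_n^L=\xi_n1\{|\xi_n|\le L\}$, and mark the objects of the new walk with $L$. Condition H1 is unchanged. The quantity $E_\pi|\varphi_\theta|$ changes by at most $2mP_\pi\{|\xi_1|>L\}\le C/L^2$, and $\mu$ by at most $C/L$. For $a\le1/L$, the left side of (4.1) is at most $e^2\|\mathbf P[\xi^2]\|$. So there is a constant $L_0$ such that Lemmas 1–3 apply to all truncated walks with $L\ge L_0$ and $a\le1/L$, with common constants. From now on, $L$ runs through the values $2^kL_0$, $k\ge1$, and $s\ge1$.

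*Step* 1: *Two consecutive truncations.* Apply (4.10) with $a=1/L$ to the walks truncated at $L$ and at $L/2$. On the line $\operatorname{Re}z=1/L$, the operator

$$\Delta=\mathbf P_{L,z}-\mathbf P_{L/2,z}=\mathbf P\big[(e^{z\xi}-1)1\{L/2<|\xi|\le L\}\big]$$

satisfies $\|\Delta\|\le CL^{-r}$ and $|\pi\Delta1|\le Cp_L$, where $p_L=P_\pi\{L/2<|\xi_1|\le L\}$. For $|\theta|\le\delta$, the resolvent identity and (4.3) give

$$|G_L-G_{L/2}|=\big|\nu(I-\mathbf P_{L,z})^{-1}\Delta(I-\mathbf P_{L/2,z})^{-1}f\big|\le C\Big(\frac{p_L}{|z|^2}+\frac{L^{-r}}{|z|}\Big). \tag{4.11}$$

Define

$$J_L(s)=-\frac1{2\pi}\int_{\operatorname{Re}z=1/L,\ |\theta|\le\delta}e^{-zs}\{G_L(z)-G_{L/2}(z)\}\,\frac{d\theta}z.$$

On this segment $|z|^{-1}\le C|z|^{-3/2}$, and $\int|z|^{-b}\,d\theta\le C_bL^{b-1}$ for $b>1$. Hence $J_L$ and its derivative satisfy

$$|J_L^{(j)}(s)|\le Ce^{-s/L}\big(L^{2-j}p_L+L^{3/2-j-r}\big),\qquad j=0,1. \tag{4.12}$$

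To bound the rest of the integral, write

$$\mathbf P_{L,z}^n-\mathbf P_{L/2,z}^n=\sum_{i=0}^{n-1}\mathbf P_{L,z}^i\,\Delta\,\mathbf P_{L/2,z}^{n-1-i}.$$

Its norm is always at most $Cn(K/2)^nL^{-r}$, and it is at most $Cnq^nL^{-r}$ when $|\theta|\ge\delta$. Inserting these bounds in (4.8) and (4.9), we obtain

$$|B_L^\pm-B_{L/2}^\pm|\le CL^{-r}|z|\quad(|\theta|\le\delta),\qquad |G_L^\pm-G_{L/2}^\pm|\le CL^{-r}|z|^{-\beta}\quad(|\theta|\ge\delta).$$

Therefore

$$(U_L^\pm-\ell_L)(s)-(U_{L/2}^\pm-\ell_{L/2})(s)=J_L(s)+O(L^{-r}e^{-s/L}). \tag{4.13}$$

We sum (4.13) over the levels up to $L$, using the elementary bound

$$\sum_LL^{-b}e^{-s/L}\le C_bs^{-b},\qquad b>0. \tag{4.14}$$

At the initial level, (4.10) and (4.9) give $(U_{L_0}^\pm-\ell_{L_0})(s)=O(e^{-s/L_0})$. By (4.7), both $U_L(s)$ and $U_L(s-)$ are thus equal to

$$\ell_L(s)+\sum_{L'\le L}J_{L'}(s)+O(s^{-r}), \tag{4.15}$$

with a constant independent of $L$.

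*Step* 2: *Removing the truncation.* Fix $s$ and $\alpha$, and let $L\to\infty$. Since $\mathbf D_L\to\mathbf D$ in norm and $\mu_{2,L}\to\mu_2$, formula (4.6) shows that $\ell_L(s)\to\ell(s)$.

Split the $n$th term of $U_L(s)$ according to whether $\max_{k\le n}|\xi_k|\le L$. On this event $S_n^L=S_n$, so the sum of these parts increases to $U(s)$. With $z=-1/L$, the sum of the other parts is at most

$$\begin{aligned}
e^{s/L}\sum_{n\ge1}\sum_{k=1}^nE_\nu\{e^{zS_n^L};|\xi_k|>L\}
&=e^{s/L}\,\nu(I-\mathbf P_{L,z})^{-1}\mathbf P[1\{|\xi|>L\}](I-\mathbf P_{L,z})^{-1}1\\
&\le Ce^{s/L}\big(L^2P_\pi\{|\xi_1|>L\}+L^{1-r}\big),
\end{aligned}$$

by Lemma 2. This tends to $0$ because $\mu_2<\infty$. Hence $U_L(s)\to U(s)$, and in the same way $U_L(s-)\to U(s-)$.

*Step* 3: *The rates.* On the event that defines $p_L$ we have $L<2|\xi_1|$, and these events are disjoint. By (4.12) and (4.14), the function $J=\sum_LJ_L$ is continuously differentiable, and

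$$|J^{(j)}(s)|\le CE_\pi\big\{|\xi_1|^{2-j}e^{-s/(2|\xi_1|)}\big\}+Cs^{3/2-j-r},\qquad j=0,1.$$

Equivalently, with $\psi_j(t)=t^{r-2+j}e^{-t/2}$,

$$s^{r-2+j}|J^{(j)}(s)|\le CE_\pi\{|\xi_1|^r\psi_j(s/|\xi_1|)\}+Cs^{-1/2}, \tag{4.16}$$

where the integrand is $0$ when $\xi_1=0$. The function $\psi_j$ is bounded and tends to $0$ at infinity. So (4.16) is uniformly bounded. If $|\xi_1|^r$ is uniformly integrable, splitting the expectation at $|\xi_1|=\sqrt s$ shows that (4.16) tends to $0$ uniformly.

By (4.15) and Step 2, both $U(s)$ and $U(s-)$ equal $\ell(s)+J(s)+O(s^{-r})$. The case $j=0$ of (4.16) now gives (2.3). The left side of (2.2) is

$$U(s+h)-U(s-)=\frac h\mu\,\pi(A)+\int_s^{s+h}J'(t)\,dt+O(s^{-r}),$$

and the case $j=1$ gives (2.2). $\square$

## REFERENCES

ALSMEYER, G. (1994). On the Markov renewal theorem. *Stochastic Process. Appl.* **50** 37–56.

BLANCHET, J. and GLYNN, P. (2007). Uniform renewal theory with applications to expansions of random geometric sums. *Adv. in Appl. Probab.* **39** 1070–1097.

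CARLSSON, H. (1983). Remainder term estimates of the renewal function. *Ann. Probab.* **11** 143–157.

CHAN, Y. J., HEYDENREICH, M. and JANSEN, S. (2026). Markov renewal theory for transfer operators and point processes on the line. arXiv:2605.21638.

FUH, C.-D. (2004). Uniform Markov renewal theory and ruin probabilities in Markov random walks. *Ann. Appl. Probab.* **14** 1202–1241.

FUH, C.-D. and LAI, T. L. (2001). Asymptotic expansions in multidimensional Markov renewal theory and first passage times for Markov random walks. *Adv. in Appl. Probab.* **33** 652–673.

FUK, D. KH. and NAGAEV, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

KARTASHOV, N. V. (1996). *Strong Stable Markov Chains.* VSP, Utrecht.

KESTEN, H. (1974). Renewal theory for functionals of a Markov chain with general state space. *Ann. Probab.* **2** 355–386.

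KOLESKO, K., MEINERS, M. and TOMIC, I. (2025). Asymptotic expansions of solutions to Markov renewal equations and their application to general branching processes. arXiv:2503.05468.

NAGAEV, S. V. (1957). Some limit theorems for stationary Markov chains. *Theory Probab. Appl.* **2** 378–406.

STONE, C. (1965a). On characteristic functions and renewal theory. *Trans. Amer. Math. Soc.* **120** 327–342.

STONE, C. (1965b). On moment generating functions and renewal theory. *Ann. Math. Statist.* **36** 1298–1301.
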